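\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Fq}{\mathbb F_q}

\begin{document}

\title[Exponential sums and polynomial congruences]{Exponential sums and polynomial congruences in any number of variables: sharp bounds at almost every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wright found the order of magnitude of exponential sums and of the number of solutions of congruences modulo $p^s$ for quasi-homogeneous polynomials in two variables. We obtain matching upper and lower bounds in any number of variables: for congruences without restriction, and for exponential sums whenever the singularities are not rational. The rate of decay is the same for all but finitely many primes, the exact power of $s$ is determined by the action of Frobenius on a resolution, and the constants depend only on the degree and the dimension. There is also a version for arbitrary polynomials.
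\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\mathbb Z[X_1,\dots,X_n]$ be nonzero and quasi-homogeneous, so that there are weights $\kappa_j>0$ with $f(r^{\kappa_1}x_1,\dots,r^{\kappa_n}x_n)=rf(x)$ for $r>0$. We ask for the true size of
\[
\cS(f;p^s)=p^{-ns}\sum_{x \bmod p^s}e^{2\pi i f(x)/p^s}
\]
and of
\[
\cN(f;p^s)=p^{-ns}\,\#\{x \bmod p^s: f(x)\equiv0 \bmod p^s\},
\]
uniformly in the prime $p$ and the exponent $s$.

For $n=2$ this was answered by Wright \cite{W}. Outside a finite set of primes he proved
\begin{equation}\label{wright}
|\cS(f;p^s)|\le Cs^{i}p^{-s/h},\qquad \cN(f;p^s)\le Cs^{\nu}p^{-s/h},
\end{equation}
together with the reverse inequalities for infinitely many $s$ at \emph{each} such prime. His constants depend only on the degree. The height $h$ is independent of $p$. So are the Varchenko exponents $i,\nu\in\{0,1\}$, unless $f$ is a constant times a power of an irreducible quadratic form.

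In $n$ variables we define the \emph{height} $h(f)\ge1$ to be the reciprocal of the complex log canonical threshold of $f$. We say that $f$ has \emph{non-rational singularities} if the complex hypersurface $f=0$ is non-reduced, is non-normal, or has a singularity which is not rational. This always holds when $h(f)>1$. When $n=2$ it fails only if $f$ has a linear term, and then $\cS(f;p^s)=0$ for large $p$.

\begin{theorem}\label{main-sum}
Let $f\in\mathbb Z[X_1,\dots,X_n]$ be quasi-homogeneous with non-rational singularities. There are a finite set of primes $\cP(f)$, and constants $c,C>0$ and $M\in\mathbb N$ depending only on $n$ and $\deg f$, with the following property. For every $p\notin\cP(f)$ there is an integer $0\le i_p(f)\le n-1$ such that
\[
|\cS(f;p^s)|\le C\,s^{i_p(f)}p^{-s/h(f)}
\]
for all $s\ge1$, and
\[
|\cS(f;p^s)|\ge c\,s^{i_p(f)}p^{-s/h(f)}
\]
for all $s\ge M$ in some residue class modulo $M$. If $h(f)>1$, one may take the multiples of $M$.
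\end{theorem}

Most earlier work concerns upper bounds. See \cite{DS,C,CN} for polynomials which are nondegenerate for their Newton diagram, \cite{FW} for arbitrary polynomials in two variables, and \cite{NV} for three variables. The closest result is that of Cluckers, Musta\c t\u a and Nguyen \cite{CMN}. It gives $|\cS(f;p^s)|\le C_fs^{n-1}p^{-s/h(f)}$ for $s\ge 2$. For non-rational singularities they also show that the exponent $1/h(f)$ is attained over infinitely many local fields. The question of how often the optimal exponent is attained is raised in \cite{NV}.

Theorem \ref{main-sum} shows that it is attained over $\mathbb Q_p$ for every large $p$. It also replaces $s^{n-1}$ by the correct power of $s$, and its lower bound loses no power of $p$.

For congruences no hypothesis on the singularities is needed.

\begin{theorem}\label{main-cong}
Let $f\in\mathbb Z[X_1,\dots,X_n]$ be quasi-homogeneous. There are $\cP(f)$, $c$, $C$, $M$ as above such that for every $p\notin\cP(f)$ there is an integer $0\le\nu_p(f)\le n-1$ with
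\[
c\,s^{\nu_p(f)}p^{-s/h(f)}p^{-M}\ \le\ \cN(f;p^s)\ \le\ C\,s^{\nu_p(f)}p^{-s/h(f)}
\]
for all $s\ge1$. The factor $p^{-M}$ can be omitted when $M$ divides $s$.
\end{theorem}

The upper bound here follows quickly from Denef's formula \cite{D}. Nguyen \cite[Theorem A]{N} has general two-sided estimates for such counts, the lower one up to a fixed power of $p$. They are expressed through the dominant pole of the Poincar\'e series at $p$ and its order. The point of Theorem \ref{main-cong} is that it locates this pole for every large $p$.

The exponents $i_p$ and $\nu_p$ are given explicitly in Section \ref{exponents}. They depend only on the Frobenius class of $p$ in a fixed number field. They are equal when $h(f)>1$, and $i_p\in\{\nu_p,\nu_p-1\}$ when $h(f)=1$.

For example, let $f$ be the $m$th power of the norm form of a number field of degree $n\ge2$. Then $h(f)=m$, and $\nu_p+1$ is the number of primes above $p$. We have $i_p=\nu_p-1$ precisely when $m=1$ and the residue degrees of these primes have no common factor; see Section \ref{appendix}. Wright's exceptional classes are the case $n=2$.

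In two variables the height also governs the euclidean problem. This is no longer true in three. The polynomial $(x^2+y^2+z^2)^2$ has height $2$, but its sublevel sets decay with exponent $3/4$ over both $\mathbb R$ and $\mathbb Q_2$. In particular, the lower bounds do require an exceptional set.

As in \cite{W}, we deduce both theorems from a more general one, in which we also drop quasi-homogeneity. Let $\fo$ be a Dedekind domain whose nonzero primes $\fp$ have finite residue fields, and put $q=\#(\fo/\fp)$. Define $\cN(f;\fp^s)$ as before. For an additive character $\chi$ of $\fo/\fp^s$ which is primitive, that is, nontrivial on $\fp^{s-1}/\fp^s$, put
\[
\cS_\chi(f;\fp^s)=q^{-ns}\sum_{x\in(\fo/\fp^s)^n}\chi(f(x)).
\]
Let $\cS^0_\chi(f;\fp^s)$ be the part of this sum with $f(x)\equiv0\bmod\fp$. For $s\ge2$ this is the contribution of the critical value $0$, and it is the whole sum if $f$ has no other critical value modulo $\fp$.

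\begin{theorem}\label{main-abstract}
For all $n,d$ there are constants $p_0,c,C,M$ with the following property. Suppose that $\fo$ has characteristic $0$ or greater than $p_0$, and let $f\in\fo[X_1,\dots,X_n]$ be nonconstant of degree at most $d$. There is a finite set $\cP(f)$ such that the following hold for each $\fp\notin\cP(f)$ modulo which $f$ has a zero. The numbers $h_\fp,\nu_\fp,i_\fp$ are those of Section \ref{prelim}.
\begin{enumerate}
\item[(a)] For all $s\ge1$,
\[
c\,s^{\nu_\fp}q^{-s/h_\fp}q^{-M}\le\cN(f;\fp^s)\le C\,s^{\nu_\fp}q^{-s/h_\fp}.
\]
The factor $q^{-M}$ can be omitted when $M\mid s$.
\item[(b)] Suppose that $i_\fp\ge0$. For every primitive $\chi$,
\[
|\cS^0_\chi(f;\fp^s)|\le C\,s^{i_\fp}q^{-s/h_\fp}
\]
when $s\ge2$, and
\[
|\cS^0_\chi(f;\fp^s)|\ge c\,s^{i_\fp}q^{-s/h_\fp}
\]
when $s\ge M$ lies in a certain residue class modulo $M$. If $h_\fp>1$, one may take the zero class.
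\item[(c)] If the log canonical threshold of $f$ is attained at the origin, then $h_\fp=h(f)$. This applies to every quasi-homogeneous $f$.
\item[(d)] If $f$ is quasi-homogeneous with non-rational singularities, then $i_\fp\ge0$. In this case (b) holds for $\cS_\chi$ in place of $\cS_\chi^0$, and the upper bound also holds for $s=1$.
\end{enumerate}
\end{theorem}

The statement one would most like is Theorem \ref{main-sum} with no hypothesis on the singularities. For rational singularities the sums decay faster than $p^{-s}$, and the expected exponent is the minimal exponent of $f$; see \cite{CMN,ClN}, and \cite{NY} for isolated singularities. We do not prove this. Also, for $n=2$ Wright is more explicit than we are in two respects: he has $q^{-2}$ in place of $q^{-M}$, and he can take $p_0=d$.

\section{Notation and preliminaries}\label{prelim}

\subsection{Resolutions and strata}\label{strata}
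Let $k$ be a finitely generated field of characteristic $0$. Let $F\in k[X_1,\dots,X_n]$ be nonconstant, with divisor $Z\subset\mathbb A^n$. By Hironaka's theorem there is a projective morphism $\rho:Y\to\mathbb A^n$ over $k$, with $Y$ smooth, which is an isomorphism off $Z$ and has the following properties. The $k$-irreducible components of $\rho^*Z$ are smooth with normal crossings, and those which are not exceptional are pairwise disjoint. Over $\bar k$ write
\begin{equation}\label{data}
\rho^*Z=\sum_jN_jE_j,\qquad K_{Y/\mathbb A^n}=\sum_j(a_j-1)E_j
\end{equation}
with the $E_j$ irreducible. The exceptional divisors are those with $a_j\ge2$.

A \emph{stratum} is an irreducible component $W$, over $\bar k$, of
\[
\bigcap_{j\in J}E_j\setminus\bigcup_{j\notin J}E_j
\]
for some nonempty set $J=J(W)$. Put $g_W=\gcd(N_j:j\in J)$. Near a point of $W$ we have $F\circ\rho=u\prod_{j\in J}y_j^{N_j}$, where $u$ is a unit and $y_j$ is an equation of $E_j$. The covers $w^{g_W}=u|_W$ glue to a $\mu_{g_W}$-torsor $\widetilde W\to W$. Fix an equivariant smooth projective compactification $\overline W$ of $\widetilde W$.

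Let $k'/k$ be a finite Galois extension over which all these objects are defined, and let $G$ be its group. Distinct conjugates of $E_j$ are disjoint, because their union is smooth. Hence an element of $G$ which fixes $W$ fixes each $E_j$ with $j\in J(W)$.

\subsection{The height and the Varchenko exponents}\label{exponents}
We have $1/h(F)=\min_ja_j/N_j$. The threshold is \emph{attained at the origin} if some $j$ realising this minimum has $0\in\rho(E_j)$.

A hypersurface has rational singularities if and only if the pair $(\mathbb A^n,Z)$ is purely log terminal \cite[\S\S7, 11]{K1}. So the non-rational locus of $Z$ is the union of those $\rho(E_j)$ for which
\begin{equation}\label{nonrat}
a_j\le N_j\quad\text{and}\quad N_j\ge2 .
\end{equation}

Let $\gamma\in G$ fix at least one $E_j$, and put
\[
\lambda_\gamma=1/h_\gamma=\min\{a_j/N_j:\gamma E_j=E_j\}.
\]
Call a stratum $W$ \emph{extremal} if $\gamma W=W$ and $a_j=\lambda_\gamma N_j$ for all $j\in J(W)$. Define
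\[
\nu_\gamma=\max\{|J(W)|-1: W\text{ extremal}\}.
\]
If $h_\gamma=1$ and every extremal $W$ with $|J(W)|=\nu_\gamma+1$ has $g_W=1$, put $i_\gamma=\nu_\gamma-1$. In all other cases put $i_\gamma=\nu_\gamma$. Note that $i_\gamma\ge0$ as soon as $\gamma$ fixes a divisor satisfying \eqref{nonrat}.

\subsection{The exceptional set}\label{exceptional}
To obtain constants depending only on $n$ and $d$, we resolve in families. Consider the affine space over $\mathbb Z$ of polynomials of degree at most $d$. Let $T$ be an integral closed subscheme whose function field $k$ has characteristic $0$, and let $F$ be the corresponding polynomial over $k$. If $F$ is constant, then $T$ parametrises only constants and can be ignored. Otherwise make the choices of Section \ref{strata}. They spread out over a dense open set $T^\circ\subset T$ in such a way that:
\begin{enumerate}
\item $F$ has the same monomials at all points of $T^\circ$, the $N_j$ are invertible on $T^\circ$, and $k'$ extends to a finite \'etale $G$-cover $T'\to T^\circ$;
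\item $Y$ is smooth over $T^\circ$, $\rho$ is projective and an isomorphism off $Z$, and over $T'$ the formulae \eqref{data} hold with relative simple normal crossings;
\item the strata have geometrically irreducible fibres over $T'$, and the set of $j$ with $0\in\rho(E_j)$ is the same in all fibres;
\item each $\overline W$ is smooth and projective over $T'$, with $\widetilde W$ dense in every fibre;
\item if $F$ is quasi-homogeneous, say $F(t^{w_1}x_1,\dots,t^{w_n}x_n)=t^DF(x)$ with positive integers $w_j$ and $D$, then $D$ is invertible on $T^\circ$;
\item if the variety $F=1$ is geometrically irreducible, it remains so in all fibres.
\end{enumerate}

By noetherian induction, finitely many sets $T^\circ$ cover all nonconstant polynomials, apart from those in finitely many characteristics. Let $p_0$ exceed these characteristics.

Given $f$ as in Theorem \ref{main-abstract}, choose a $T^\circ$ containing $f$, viewed over the fraction field of $\fo$. Then $f$ is a point of $T^\circ$ over the local ring at $\fp$ for all but finitely many $\fp$. The set $\cP(f)$ consists of the remaining primes, together with the finitely many primes for which $q$ is below a large constant depending on $n$ and $d$.

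Each $\fp\notin\cP(f)$ has a Frobenius element $\gamma\in G$, defined up to conjugacy. The strata which are defined over $\Fq$ after reduction are those fixed by $\gamma$. We set
\[
(h_\fp,\nu_\fp,i_\fp)=(h_\gamma,\nu_\gamma,i_\gamma).
\]
The polynomial $f$ inherits a resolution with the same data as $F$. In positive characteristic we use these data to define $h(f)$, attainment at the origin, and non-rational singularities.

\subsection{Passing to the completion}
Let $O$ be the completion of $\fo$ at $\fp$, with prime element $\pi$ and Haar measure of mass $1$. As in \cite[\S2]{W}, $\cN(f;\fp^s)$ is the measure of $\{x\in O^n:|f(x)|\le q^{-s}\}$, and
\[
\cS^0_\chi(f;\fp^s)=\int_{\{x\in O^n:\,|f(x)|<1\}}\psi(\pi^{-s}f(x))\,dx .
\]
Here $\psi$ is an additive character which is trivial on $O$ but not on $\pi^{-1}O$. We write $\bar\psi(t)=\psi(t/\pi)$ for the induced character of $\Fq$.

\subsection{Constants}
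The constants in $\lesssim$ and $O(\cdot)$ depend only on $n$ and $d$. Only finitely many families occur in Section \ref{exceptional}. So the data $(a_j,N_j)$, the number of strata, and the Betti numbers of the strata and their covers are all $O(1)$.

\section{Two geometric facts}\label{geometry}

We keep the notation of Section \ref{strata} and use the terminology of \cite{KM}. For an irreducible closed set $V\subset Z$ over $\bar k$, put
\[
\Lambda_V=\{j:V\subset\rho(E_j)\},\qquad \lambda_V=\min_{j\in\Lambda_V}\frac{a_j}{N_j},\qquad X_V=\mathbb A^n\setminus\bigcup_{j\notin\Lambda_V}\rho(E_j).
\]
Then $X_V$ is an open set meeting $V$, the pair $(X_V,\lambda_VZ)$ is log canonical, and $\lambda_V\le1$.

\subsection{A divisor fixed by Frobenius}
We use the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM} in the following form. Let $B=\sum\beta_jE_j$ be a $\mathbb Q$-divisor such that $\rho_*B$ is effective and $-(K_Y+B)$ is $\rho$-ample. Then $\bigcup_{\beta_j\ge1}E_j$ is connected near each fibre of $\rho$.

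The proof below combines this with the standard tie-breaking perturbation. The idea of using connectedness to find geometrically irreducible subvarieties is due to Koll\'ar \cite{K2}.

\begin{proposition}\label{fixed}
Let $V$ be defined over $k'$ and fixed by $\gamma\in G$. Then $\gamma$ fixes some $E_j$ with $j\in\Lambda_V$ and $a_j=\lambda_VN_j$. If an exceptional divisor attains the minimum defining $\lambda_V$, then $E_j$ can be taken exceptional.
\end{proposition}

\begin{proof}
There is an effective exceptional divisor whose negative is $\rho$-ample \cite[Lemma 2.62]{KM}. Sum its conjugates and perturb the coefficients. Since ampleness is an open condition, we obtain $G$-invariant rational numbers $e_j>0$ such that:
\begin{itemize}
\item $-\sum e_jE_j$ is $\rho$-ample;
\item two of the ratios $e_j/N_j$ are equal only if the divisors are conjugate;
\item the ratios of the non-exceptional divisors are smaller than all the others.
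\end{itemize}
Let $\theta$ be the largest value of $e_j/N_j$ among the $j\in\Lambda_V$ with $a_j=\lambda_VN_j$. Let $\Theta$ be the set of these $j$ at which it is attained. The set $\Theta$ is nonempty and stable under $\gamma$. Its divisors are conjugate under $G$, hence pairwise disjoint. They are exceptional if some exceptional divisor attains $\lambda_V$. It remains to show that $|\Theta|=1$.

Work over $X_V$. For a small rational $\varepsilon>0$, put $B=\sum_{j\in\Lambda_V}\beta_jE_j$ with
\[
\beta_j=1-(a_j-\lambda_VN_j)-\varepsilon(\theta N_j-e_j).
\]
Then $\beta_j\le1$, with equality exactly when $j\in\Theta$. Also $\beta_j>0$ if $a_j=1$, so $\rho_*B$ is effective. By \eqref{data}, $-(K_Y+B)$ is numerically equivalent over $X_V$ to $-\varepsilon\sum e_jE_j$, which is $\rho$-ample.

Thus $\bigcup_{j\in\Theta}E_j$ is connected near the fibre over any point of $V\cap X_V$. Each of these disjoint divisors meets that fibre, so there is only one of them.
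\end{proof}

\begin{corollary}\label{consequences}
Let $\gamma\in G$.
\begin{enumerate}
\item If $\gamma$ fixes a stratum $W$ and $V$ is the closure of $\rho(W)$, then $\lambda_\gamma\le\lambda_V\le1$.
\item If the threshold of $F$ is attained at the origin, then $h_\gamma=h(F)$. This is so when $F$ is quasi-homogeneous.
\item If $F$ is quasi-homogeneous with non-rational singularities, then $i_\gamma\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate, and the first statement of (2) is the case $V=\{0\}$.

Let $F$ be quasi-homogeneous. The locus where the local threshold is smallest, and the non-rational locus, are closed and invariant under the dilations. So each contains $0$ if it is nonempty. This finishes (2).

In (3) we may assume that $h(F)=1$. Some $E_j$ with $0\in\rho(E_j)$ satisfies \eqref{nonrat}. It has $a_j=N_j\ge2$, so it is exceptional. By Proposition \ref{fixed}, $\gamma$ fixes a divisor of this kind.
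\end{proof}

\subsection{The covers $\widetilde W$}
Part (1) of the next proposition is a case of \cite[Theorem 1.1]{CMN}, and we use their idea of extracting a single divisor. We give the proof because part (2) needs a refinement of it, namely that the cover is totally ramified. Part (2) is what allows a lower bound for every character when the height is $1$.

\begin{proposition}\label{covers}
Let $W$ be a stratum and $V$ the closure of $\rho(W)$. Let $0<\lambda\le\lambda_V$ be rational, and put $b=\sum_{j\in J(W)}(a_j-\lambda N_j)\ge0$.
\begin{enumerate}
\item If $b<\lambda-\frac12$, then $\widetilde W$ is connected.
\item If $\lambda=1$ and $b=0$, then in addition $\mu_{g_W}$ acts trivially on $H^1(\overline W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\mathbb C$ and over $X=X_V$. In both parts $\frac12<\lambda\le1$ and $b<\lambda-\frac12$. In particular $Z$ is reduced on $X$.

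\emph{Step 1: reduction to one divisor.} If $J(W)=\{j\}$, let $E=E_j$. Otherwise let $E$ be the exceptional divisor of the blow-up of $Y$ along the closure of $W$. Then $E$ has centre $V$ and log discrepancy $b$ with respect to $(X,\lambda Z)$. The order of $F$ along $E$ is $N=\sum_{j\in J(W)}N_j$.

Let $z$ be a local equation of $E$, and let $v\in\mathbb C(E)$ be the restriction of $F/z^N$. Put
\[
L=\mathbb C(E)[w]/(w^N-v).
\]
If we take $z=y_{j_0}$ for some $j_0\in J(W)$, then $v=u\prod_j(y_j/y_{j_0})^{N_j}$. So $L$ contains the ring of rational functions on $\widetilde W$, compatibly with the surjection $\mu_N\to\mu_{g_W}$. It therefore suffices to show that $L$ is a field and, in case (2), that $\mu_N$ acts trivially on $H^1$ of a smooth projective model of $L$.

If $E$ is not exceptional, then $N=1$ and there is nothing to prove. Assume that $E$ is exceptional.

\emph{Step 2: total ramification.} For small $\varepsilon>0$ the pair $(X,(\lambda-\varepsilon)Z)$ is klt, and $E$ has log discrepancy less than $1$ for it. By \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism $\rho_1:Y_1\to X$, with $Y_1$ $\mathbb Q$-factorial, whose only exceptional divisor is $E$. Let $Z_1$ be the strict transform of $Z$. Then $Y_1$ is klt and
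\[
K_{Y_1}+\lambda Z_1+(1-b)E=\rho_1^*(K_X+\lambda Z).
\]
By \cite[Lemma 2.62]{KM}, $-E$ is $\rho_1$-ample, and hence so is $Z_1=\rho_1^*Z-NE$. Thus $Z_1\cap E$ is nonempty, of pure codimension $2$.

Let $P$ be any component of $Z_1\cap E$. A klt variety has quotient singularities in codimension $2$ \cite[\S9]{GKKP}. So a neighbourhood of a general point of $P$ has a smooth finite cover $U$ which is \'etale in codimension $1$. The pulled back pair $(U,\lambda Z_U+(1-b)E_U)$ is log canonical. Its two coefficients are at most $1$ and their sum exceeds $\frac32$, so each exceeds $\frac12$.

Blowing up the preimage of $P$ gives
\[
\lambda\operatorname{mult}Z_U+(1-b)\operatorname{mult}E_U\le2 ,
\]
so both multiplicities are $1$. If $Z_U$ and $E_U$ were tangent, a second blow-up would give $2(\lambda+1-b)\le3$, which is false. Hence they are transversal. So $F=x^Ny$ in suitable coordinates on $U$, with $E_U=\{x=0\}$.

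It follows that the pull-back of $v$ to $E_U$ has order $\equiv1\bmod N$ along $y=0$. Let $P'$ be a divisor over $P$ on the normalisation of $E$. The order just computed is a multiple of $\operatorname{ord}_{P'}v$, so $\operatorname{ord}_{P'}v$ is prime to $N$. Therefore $L$ is a field, and it is totally ramified over every such $P'$. This proves (1).

\emph{Step 3: a model of $L$.} Now let $\lambda=1$ and $b=0$. Let $\tau:Y_2\to Y_1$ be the normalisation of $Y_1$ in $\mathbb C(X)(F^{1/N})$. In codimension $1$ it ramifies only along $Z_1$, with index $N$. By Step 2, $E_2=\tau^*E$ is a prime divisor with function field $L$. The ramification formula gives
\[
K_{Y_2}+E_2+\tfrac1N\tau^*Z_1=\tau^*(K_{Y_1}+E+Z_1)\sim_{\mathbb Q}0,
\]
and the pair on the left is log canonical.

Let $R$ be the normalisation of $E_2$, and let $H$ be the pull-back of $\frac1NZ_1$ to $R$. Adjunction \cite[\S4.1]{K3} gives an effective divisor $\Delta$ such that $(R,\Delta+H)$ is log canonical and $K_R+\Delta+H\sim_{\mathbb Q}0$. The divisor $H$ is effective, $\mathbb Q$-Cartier and ample over $V$. By total ramification, $\mu_N$ fixes every component of $H$ pointwise.

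Take a dlt modification $R'\to R$ of the pair $(R,\Delta)$ \cite[Theorem 3.1]{KK}. This is a projective birational morphism with $R'$ klt, whose exceptional divisors all have log discrepancy $0$ for $(R,\Delta)$. Since $(R,\Delta+H)$ is log canonical, none of them occurs in the pull-back $H'$ of $H$. So $H'$ is the strict transform of $H$.

\emph{Step 4: the Albanese map.} Let $\alpha:R'\dashrightarrow A$ be the Albanese map of a smooth projective model of $L$. For $\zeta\in\mu_N$ put $\varphi=\alpha\circ\zeta-\alpha$. The fibres of a resolution of a klt variety are rationally chain connected \cite{HM}, and $A$ contains no rational curve. So $\varphi$ is a morphism on $R'$. By Step 3 it vanishes on $H'$.

Let $Q$ be a component of a general fibre of $R'\to V$. It is normal and projective, and it has dimension $m\ge1$ because $E$ is exceptional. The divisor $H'|_Q$ is effective and big. We claim that $\varphi$ is constant on $Q$.

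If $m=1$, then $\deg K_Q\le-\deg H'|_Q<0$. So $Q$ is rational and the claim follows.

If $m\ge2$, let $D$ be the pull-back under $\varphi|_Q$ of an ample divisor on $A$, and let $B$ be ample on $Q$. Since $\varphi$ contracts $H'$, we have $D\cdot H'|_Q\cdot B^{m-2}=0$. Now $D$ is nef, and a multiple of $H'|_Q$ is linearly equivalent to $B$ plus an effective divisor. Hence $D\cdot B^{m-1}=0$, and the claim follows again.

Since $Q$ meets $H'$, the constant value of $\varphi$ on $Q$ is $0$. Therefore $\alpha\circ\zeta=\alpha$. As $\alpha$ identifies $H^1(A)$ with $H^1$ of the model, this proves (2).
\end{proof}

By smooth and proper base change, the conclusions of Proposition \ref{covers} hold in all geometric fibres over $T'$, with $\ell$-adic cohomology.

\section{The main estimates in Theorem \ref{main-abstract}}\label{estimates}

Fix $\fp\notin\cP(f)$ with Frobenius element $\gamma$. Write $\lambda,\nu,i$ for $\lambda_\gamma,\nu_\gamma,i_\gamma$. From now on, $W$ runs over the strata fixed by $\gamma$; the other strata have no $\Fq$-points.

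For $j\in J(W)$ put $b_j=a_j-\lambda N_j\ge0$, and let $b_W=\sum_{j\in J(W)}b_j$. Thus $W$ is extremal exactly when $b_W=0$. Choose $0<\delta\le\frac12$, depending only on $n$ and $d$, which is a lower bound for all the nonzero numbers among $\lambda$, $1-\lambda$ and the $b_j$.

\subsection{The basic decomposition}
The following computation is the one behind Denef's formula \cite{D}. We pull the integrals back to $Y(O)$.

Let $y\in W(\Fq)$ and $J=J(W)$. The points of $Y(O)$ reducing to $y$ form a copy of $(\pi O)^n$. On it $f\circ\rho=u\prod_{j\in J}y_j^{N_j}$, and the Jacobian of $\rho$ has absolute value $\prod_{j\in J}|y_j|^{a_j-1}$. The $N_j$ are units, so by Hensel's lemma we may take $u$ constant. Write $u(y)$ for its residue.

For $k\in\mathbb Z_{>0}^J$ and $z\in(\Fq^\times)^J$, consider the set on which each $y_j$ with $j\in J$ has valuation $k_j$ and leading digit $z_j$. Its mass for the pulled back measure is $q^{-n-k\cdot a}$. On it, $f\circ\rho$ is equidistributed in $\pi^{k\cdot N}uz^N(1+\pi O)$, where $z^N=\prod z_j^{N_j}$. So the mean of $\psi(\pi^{-s}f\circ\rho)$ on this set is
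\[
1\ \text{ if }k\cdot N\ge s,\qquad \bar\psi(u(y)z^N)\ \text{ if }k\cdot N=s-1,\qquad 0\ \text{ if }k\cdot N\le s-2 .
\]
Define
\begin{gather*}
t_W(m)=\sum_{k\in\mathbb Z_{>0}^J,\ k\cdot N=m}q^{-k\cdot b},\qquad
m_W=q^{-n}(q-1)^{|J|}\,\#W(\Fq),\\
G_W=q^{-n}\sum_{y\in W(\Fq)}\ \sum_{z\in(\Fq^\times)^J}\bar\psi(u(y)z^N).
\end{gather*}
Then $\cN(f;\fp^s)=I$ and $\cS^0_\chi(f;\fp^s)=I+II$, where
\begin{equation}\label{decomposition}
I=\sum_Wm_W\sum_{m\ge s}q^{-\lambda m}t_W(m),\qquad II=q^{-\lambda(s-1)}\sum_WG_W\,t_W(s-1).
\end{equation}
If $f$ has a zero modulo $\fp$, the same computation shows that $\gamma$ fixes some stratum, so the exponents are defined. The Lang--Weil estimate gives $m_W=1+O(q^{-1/2})$.

\subsection{Estimates for $I$}
Let $J_0=\{j\in J(W):b_j=0\}$ and $r=|J_0|$. If $r\ge1$, there is a unique stratum $W_0$ with $J(W_0)=J_0$ whose closure contains $W$. By uniqueness it is fixed by $\gamma$, so it is extremal. Hence $r\le\nu+1$.

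\begin{lemma}\label{lattice}
For $m\ge1$ we have $t_W(m)\lesssim m^{\max(r-1,0)}q^{-b_W}$. If $r\ge2$ and $\gcd(N_j:j\in J_0)=1$, then also
\[
|t_W(m)-t_W(m-1)|\lesssim m^{r-2}q^{-b_W}.
\]
\end{lemma}

\begin{proof}
Define $P(m)$ for $m\in\mathbb Z$ by
\[
\sum_mP(m)T^m=\prod_{j\in J_0}\frac{T^{N_j}}{1-T^{N_j}} .
\]
Then $t_W(m)=\sum_{k'}q^{-k'\cdot b}P(m-k'\cdot N)$, where $k'$ runs over $\mathbb Z_{>0}^{J\setminus J_0}$. Also $\sum_{k'}q^{-k'\cdot b}\lesssim q^{-b_W}$.

The poles of the generating function are roots of unity, and they have order at most $r$. This gives the first bound. If the greatest common divisor is $1$, then only $T=1$ is a pole of order $r$. Multiplying by $1-T$ then gives the second bound.
\end{proof}

Put
\[
L(m)=\sum_{W\text{ extremal}}t_W(m)=\sum_{W\text{ extremal}}\#\{k\in\mathbb Z_{>0}^{J(W)}:k\cdot N=m\}.
\]
This function depends on $\fp$ only through $\gamma$, and $L(m)\lesssim m^\nu$. By Lemma \ref{lattice} and \eqref{decomposition},
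\begin{equation}\label{I-asymptotic}
I=q^{-\lambda s}\bigl(L(s)+O(s^\nu q^{-\delta})\bigr).
\end{equation}

Let $M_0$ be a common multiple of all the $N_j$ in all the families, and let $M$ be a multiple of $nM_0$. Let $W$ be extremal with $|J(W)|=\nu+1$, and let $M\mid s$. Taking $k_j=l_jM_0/N_j$ with positive integers $l_j$ of sum $s/M_0$, we get
\begin{equation}\label{many}
L(s)\ge t_W(s)\ge\binom{s/M_0-1}{\nu}\gtrsim s^\nu .
\end{equation}

Since $q$ is large, \eqref{I-asymptotic} and \eqref{many} give the upper bound in (a), and the lower bound when $M\mid s$. For general $s$, note that $\cN(f;\fp^s)$ is non-increasing in $s$, and round $s$ up to a multiple of $M$. As $\lambda\le1$, this costs at most a factor $q^{-M}$. This proves (a).

\subsection{Estimates for $II$}

\begin{lemma}\label{finite-field}
Write $G_W=-m_W/(q-1)+R_W$. Then:
\begin{enumerate}
\item $R_W=0$ if $g_W=1$;
\item $R_W=O(q^{-1/2})$ in all cases;
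\item $R_W=O(q^{-1})$ if $b_W<\lambda-\frac12$;
\item $R_W=O(q^{-3/2})$ if $\lambda=1$ and $b_W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g=g_W$ and $e=\dim W=n-|J|$. For $t\in\Fq^\times$, let $n(t)$ be the number of pairs $(y,w)\in W(\Fq)\times\Fq^\times$ with $u(y)w^g=t$. The mean of $n(t)$ over $t$ is $\#W(\Fq)$.

The map $z\mapsto z^N$ is a surjective homomorphism onto $\Fq^\times$ followed by the $g$th power map. Also $\sum_{t\ne0}\bar\psi(t)=-1$. Hence
\[
R_W=q^{-n}(q-1)^{|J|-1}\sum_{t\ne0}\bar\psi(t)\bigl(n(t)-\#W(\Fq)\bigr).
\]
The function $n(t)$ is constant on each coset of the $g$th powers. By the estimate for Gauss sums, the sum of $\bar\psi$ over such a coset is $O(q^{1/2})$. So (1) holds, and
\begin{equation}\label{periods}
|R_W|\lesssim q^{-1/2-e}\max_{t,t'}|n(t)-n(t')|.
\end{equation}

Now $n(t)$ counts the $\Fq$-points of a twist of $\widetilde W$, so $n(t)=O(q^e)$. This gives (2).

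By Corollary \ref{consequences}(1), Proposition \ref{covers} applies with our value of $\lambda$. In case (3) the twists are therefore geometrically irreducible, and $n(t)=q^e+O(q^{e-1/2})$. This gives (3).

In case (4), the Frobenius operators of the twists on $H^*_c(\widetilde W)$ differ by elements of $\mu_g$. So only the non-invariant part of the cohomology contributes to $n(t)-n(t')$. We check that this part has weights at most $2e-2$, using Deligne's theorem \cite{De} that $H_c^j$ has weights at most $j$. This is clear in degrees at most $2e-2$. The group $H_c^{2e}(\widetilde W)$ is invariant, since $\widetilde W$ is connected. In degree $2e-1$ there is an exact sequence
\[
H^{2e-2}(\overline W\setminus\widetilde W)\to H^{2e-1}_c(\widetilde W)\to H^{2e-1}(\overline W).
\]
The first group has weights at most $2e-2$. The last is dual to $H^1(\overline W)$, so it is invariant. Thus $n(t)-n(t')=O(q^{e-1})$, and \eqref{periods} gives (4).
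\end{proof}

\subsection{The bounds in (b) when $h_\fp>1$}
Suppose that $\lambda<1$ and $s\ge2$. We have $|G_W|q^{-b_W}\lesssim q^{-\lambda}$ for every $W$. This follows from Lemma \ref{finite-field}(2) if $b_W\ge\lambda-\frac12$, and from Lemma \ref{finite-field}(3) otherwise. Lemma \ref{lattice} now gives $|II|\lesssim s^\nu q^{-\lambda s}$. Since $i=\nu$, this and \eqref{I-asymptotic} prove the upper bound.

Now let $M\mid s$. If $t_W(s-1)\ne0$, then $g_W$ divides both $s$ and $s-1$. So $g_W=1$ and $G_W=O(q^{-1})$. Hence $|II|\lesssim s^\nu q^{-\lambda s}q^{-(1-\lambda)}$, and
\[
\cS^0_\chi(f;\fp^s)=q^{-\lambda s}\bigl(L(s)+O(s^\nu q^{-\delta})\bigr).
\]
The lower bound follows from \eqref{many}.

\section{Character sums of height one}\label{height-one}

Suppose that $\lambda=1$, $i\ge0$ and $s\ge2$. Now $I$ and $II$ can have the same size, and their leading terms may cancel. Since $\sum_{l\ge0}q^{-l}=q/(q-1)$, we can rewrite \eqref{decomposition} as
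\begin{equation}\label{difference}
q^s\cS^0_\chi(f;\fp^s)=\sum_Wm_W\sum_{l\ge0}q^{-l}\bigl(t_W(s+l)-t_W(s-1)\bigr)+\sum_WqR_W\,t_W(s-1).
\end{equation}

Every $W$ has the following two properties:
\begin{enumerate}
\item[(A)] $|t_W(m)-t_W(m-1)|\lesssim m^iq^{-b_W}$;
\item[(B)] either $R_W=0$, or $t_W(m)\lesssim m^iq^{-b_W}$.
\end{enumerate}
If $r-1\le i$, both follow from the first bound in Lemma \ref{lattice}. Otherwise $i=\nu-1$ and $r=\nu+1\ge2$. The definition of $i$ then gives $g_{W_0}=1$. So (A) is the second bound in Lemma \ref{lattice}. Also $g_W=1$, so $R_W=0$.

The numbers $b_W$ are now integers. Therefore $q|R_W|q^{-b_W}\lesssim q^{-1/2}$, by Lemma \ref{finite-field}(2) if $b_W\ge1$ and by Lemma \ref{finite-field}(4) if $b_W=0$. By (B), the last sum in \eqref{difference} is $O(s^iq^{-1/2})$. By (A), the terms of the first sum with $l\ge1$ or $b_W\ge1$ contribute $O(s^iq^{-1})$. We conclude that
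\begin{equation}\label{one-asymptotic}
\cS^0_\chi(f;\fp^s)=q^{-s}\bigl(L'(s)+O(s^iq^{-1/2})\bigr),\qquad L'(s)=L(s)-L(s-1).
\end{equation}
By (A), $L'(s)=O(s^i)$. This proves the upper bound in (b).

On each residue class modulo $M$, the function $L'(s)$ agrees for $s\ge2$ with a polynomial of degree at most $i$. We show that the coefficient of $s^i$ is nonzero on some class.

Suppose that $i=\nu-1$. By \eqref{many}, $\sum_{m\le s}L'(m)=L(s)\gtrsim s^{i+1}$ whenever $M\mid s$. This would be impossible if the coefficient of $s^i$ vanished on every class.

Suppose that $i=\nu$, and let $M\mid s$. An extremal stratum with $|J(W)|\le\nu$ or $g_W=1$ contributes $O(s^{\nu-1})$ to $L'(s)$; when $\nu=0$ it contributes nothing. An extremal stratum with $|J(W)|=\nu+1$ and $g_W>1$ has $t_W(s-1)=0$, so it contributes $t_W(s)\gtrsim s^\nu$. By the definition of $i$, there is at least one stratum of this last kind.

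Only finitely many functions $L$ arise for given $n$ and $d$. So, after replacing $M$ by a multiple, we have $|L'(s)|\gtrsim s^i$ for all $s\ge M$ in some class modulo $M$. Since $q$ is large, \eqref{one-asymptotic} gives the lower bound. This completes the proof of (b).

Part (c) is Corollary \ref{consequences}(2). Here we use that $F$ has the same monomials as $f$, so it is quasi-homogeneous when $f$ is.

In (d), the inequality $i_\fp\ge0$ is Corollary \ref{consequences}(3). By Euler's identity and condition (5) of Section \ref{exceptional}, $f$ has no critical point modulo $\fp$ at which it is nonzero. So $\cS_\chi=\cS^0_\chi$ for $s\ge2$. The case $s=1$ is treated below.

\section{Appendix: the case $s=1$, and norm forms}\label{appendix}

\subsection{The case $s=1$}
Let $f$ be quasi-homogeneous, and let $n(t)$ now be the number of solutions of $f(x)=t$ in $\Fq^n$. Then
\[
\cS_\chi(f;\fp)=q^{-n}\sum_{t\in\Fq}\bar\psi(t)\bigl(n(t)-q^{n-1}\bigr).
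\]
We have $n(t)=O(q^{n-1})$. For $t\ne0$, $n(t)$ is constant on cosets of the $D$th powers, with $D$ as in Section \ref{exceptional}. As in Lemma \ref{finite-field}, it follows that $\cS_\chi(f;\fp)=O(q^{-1/2})$. This suffices if $h(f)\ge2$.

If $h(f)<2$, then $F$ has no repeated factor. So $w^D-F(x)$ is absolutely irreducible, by Eisenstein's criterion. The part of its zero set with $w\ne0$ is isomorphic to $\{F=1\}\times\mathbb G_m$. Hence $F=1$ is geometrically irreducible, and so is each variety $f=t$ over $\Fq$ with $t\neq0$. Thus $n(t)=q^{n-1}+O(q^{n-3/2})$ for $t\ne0$, which gives $\cS_\chi(f;\fp)=O(q^{-1})$. Since $h(f)\ge1$, this is again sufficient.

This completes the proof of Theorem \ref{main-abstract}. Theorems \ref{main-sum} and \ref{main-cong} follow on taking $\fo=\mathbb Z$.

\subsection{Norm forms}
The proof applies to any resolution of $f$ over $\mathbb Q$ as in Section \ref{strata}, if we let the constants depend on $f$. The estimates determine the exponents, so any such resolution can be used to compute them for large $p$.

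Let $f=(\ell_1\cdots\ell_n)^m$, where the $\ell_j$ are the conjugates of the generic linear form of a number field of degree $n\ge2$. Blow up the intersections of the hyperplanes $\ell_j=0$ in order of increasing dimension. This gives a divisor $E_S$ for each nonempty $S\subset\{1,\dots,n\}$, with $a_S=|S|$ and $N_S=m|S|$. The strata correspond to chains of subsets. In particular $h(f)=m$.

Suppose that Frobenius has cycles of lengths $d_1,\dots,d_r$; these are the residue degrees of the primes above $p$. The longest chains of invariant subsets have $r$ members, and each has $g_W=m\gcd(d_1,\dots,d_r)$. Therefore $\nu_p=r-1$. Finally, $i_p=r-2$ if $m\gcd(d_1,\dots,d_r)=1$, and $i_p=r-1$ otherwise.

\begin{thebibliography}{GKKP}

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

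\bibitem[CN]{CN} W. Castryck and K. H. Nguyen, \emph{New bounds for exponential sums with a non-degenerate phase polynomial}, arXiv:1801.02910.

\bibitem[C]{C} R. Cluckers, \emph{Exponential sums: questions by Denef, Sperber, and Igusa}, Trans. Amer. Math. Soc. \textbf{362} (2010).

\bibitem[CMN]{CMN} R. Cluckers, M. Musta\c t\u a and K. H. Nguyen, \emph{Igusa's conjecture for exponential sums: optimal estimates for non-rational singularities}, Forum Math. Pi \textbf{7} (2019); arXiv:1810.11340.

\bibitem[ClN]{ClN} R. Cluckers and K. H. Nguyen, \emph{Combining Igusa's conjectures on exponential sums and monodromy with semi-continuity of the minimal exponent}, arXiv:2005.04197.

\bibitem[De]{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[D]{D} J. Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki, Exp. 741, Ast\'erisque \textbf{201--203} (1991).

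\bibitem[DS]{DS} J. Denef and S. Sperber, \emph{Exponential sums mod $p^n$ and Newton polyhedra}, Bull. Belg. Math. Soc. Simon Stevin, suppl. (2001).

\bibitem[FW]{FW} R. Fraser and J. Wright, \emph{On the local sum conjecture in two dimensions}, arXiv:1910.02862.

\bibitem[GKKP]{GKKP} D. Greb, S. Kebekus, S. Kov\'acs and T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011).

\bibitem[HM]{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).

\bibitem[K1]{K1} J. Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997).

\bibitem[K2]{K2} J. Koll\'ar, \emph{A conjecture of Ax and degenerations of Fano varieties}, Israel J. Math. \textbf{162} (2007).

\bibitem[K3]{K3} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

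\bibitem[KK]{KK} J. Koll\'ar and S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[N]{N} K. H. Nguyen, \emph{Uniform estimate of Lang--Weil type for counting points of schemes over finite rings}, arXiv:2610.01748.

\bibitem[NV]{NV} K. H. Nguyen and W. Veys, \emph{On the motivic oscillation index and bound of exponential sums modulo $p^m$ via analytic isomorphisms}, arXiv:2008.11637.

\bibitem[NY]{NY} K. H. Nguyen and T. Yasuda, \emph{On Igusa's conjectures for weighted homogeneous polynomials with isolated singularities}, arXiv:2610.12222.

\bibitem[W]{W} J. Wright, \emph{Exponential sums and polynomial congruences in two variables: the quasi-homogeneous case}, arXiv:1202.2686.

\end{thebibliography}

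\end{document}
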